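\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title{Beyond the Nelson--Nguyen Tradeoff via a Median Trick for Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subspace sketch is a random matrix $S$ together with a decoder that recovers the Gram matrix of any fixed $A\in\R^{n\times d}$ from $SA$, up to a spectral factor $1\pm\eps$. The Nelson--Nguyen conjecture, now a theorem, gives a sketch with $O(d/\eps^2)$ rows and $O(\log d/\eps)$ nonzeros per column, whose decoder outputs $(SA)^\top SA$. We show that, for every fixed $\eta>0$, a different polynomial-time decoder needs only
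\[
O\!\left(d/\eps^2\right)\ \text{rows}\qquad\text{and}\qquad O\!\left((\log d)^{1/2+\eta}\right)\ \text{nonzeros per column}.
\]
The sparsity does not depend on $\eps$, and it is below the lower bounds for oblivious subspace embeddings. For SparseStack, no decoder can improve the exponent $1/2$. The proof shows that a constant number of independent sparse sketches have almost no outlying directions in common, so a robust matrix mean removes them.
\end{abstract}

\section{Introduction}

Let $A\in\R^{n\times d}$. A matrix $H$ is an \emph{$\eps$-spectral approximation} of $A^\top A$ if
\[
(1-\eps)A^\top A\preceq H\preceq(1+\eps)A^\top A .
\]
Such a matrix gives $\nm{Ax}_2$ for all $x$ simultaneously. A \emph{subspace sketch} consists of a distribution over $m\times n$ matrices $S$, chosen without knowledge of $A$, and a decoder that maps $(S,SA)$ to a spectral approximation. The number of rows determines the size of the sketch. The column sparsity determines how many of its entries change when one entry of $A$ changes.

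An oblivious subspace embedding (OSE) is the special case in which the decoder outputs $(SA)^\top SA$. Mai and Rao~\cite{MR} and Heidary~\cite{Hei} recently proved the conjecture of Nelson and Nguyen~\cite{NN13} that, at constant failure probability, $O(d/\eps^2)$ rows and sparsity $O(\log d/\eps)$ suffice for an OSE. Neither factor in this sparsity can be removed. An OSE with $O(d)$ rows needs sparsity $\Omega(\log d/\log\log d)$, and an OSE needs sparsity $\Omega(1/\eps)$ unless it has $\Omega(\eps^2d^2)$ rows~\cite{NN14}.

These lower bounds concern one particular decoder. We show that they do not describe the cost of sketching a subspace.

\begin{theorem}[Sparser subspace sketches]\label{thm:main}
For every $\eta>0$ there is a constant $C_\eta$ with the following property. For all $n\ge d\ge2$ and $0<\eps\le1/2$, there is a distribution over $m\times n$ matrices $S$ with
\[
m\le C_\eta\,\frac{d}{\eps^2}\quad\text{rows and at most}\quad C_\eta(\log d)^{1/2+\eta}\quad\text{nonzeros per column},
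\]
and a decoder $\mathcal D$ running in time $\operatorname{poly}(d/\eps)$, such that for every fixed $A\in\R^{n\times d}$,
\[
\Pp\left\{(1-\eps)A^\top A\preceq\mathcal D(S,SA)\preceq(1+\eps)A^\top A\right\}\ge0.99 .
\]
\end{theorem}

The matrix $S$ is a CountSketch followed by a SparseStack, which is the distribution analyzed in~\cite{MR,Hei}. Only the parameters and the decoder are new. In the turnstile model, the theorem maintains a spectral approximation with $O(d^2/\eps^2)$ counters, and an update touches $O((\log d)^{1/2+\eta})$ of them, however small $\eps$ is. For SparseStack the exponent cannot be lowered.

\begin{theorem}[Lower bound for all decoders]\label{thm:lower}
For every $K\ge1$ there is $c>0$ such that the following holds for all sufficiently large $d$. Suppose that
\[
0<\eps\le\tfrac1{100},\qquad s\le c\sqrt{\log d},\qquad \frac d{\eps^2}\le m=sB\le\frac{Kd}{\eps^2},\qquad n\ge40\,m\log m,
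\]
and let $S\sim\operatorname{SparseStack}(s,B)$ have $n$ columns. Then every decoder, on some fixed $A\in\R^{n\times d}$, fails to output an $\eps$-spectral approximation with probability at least $1/5$.
\end{theorem}

We do not know whether $\eta$ can be taken to be zero, or whether Theorem~\ref{thm:lower} extends to all sparse matrices. As in~\cite{MR}, the hash functions are fully random, and we do not count the cost of storing them. Running times refer to real arithmetic with eigendecompositions.

\paragraph{Technical overview.}
At sublogarithmic sparsity, a SparseStack is accurate except on a small subspace of \emph{outliers}. Our main estimate concerns a second, independent sketch restricted to a fixed subspace of dimension $de^{-\rho}$. Its outliers within that subspace span only $de^{-\rho'}$ dimensions, where $\rho'/\rho$ is a fixed power of $\log d$. After $O(1/\eta)$ repetitions nothing is left. Thus every direction is nearly free of outliers in most of a constant number of copies. This is a matrix form of the median trick.

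For constant accuracy, it suffices to take a harmonic mean of the sketched Gram matrices. To remove the dependence on $\eps$, we use this mean as a preconditioner and estimate every row of $A$ to accuracy $O(\eps)$. Subtracting the estimate from the sketch makes each collision $O(\eps)$ times as harmful. A second use of the median trick then gives the theorem.

\paragraph{Further related work.}
Table~\ref{tab} lists the closest upper bounds. Beretta et al.~\cite{Ber} proved that sparsity $O(\sqrt{\log d})$ gives the one-sided guarantee $(SA)^\top SA\succeq cA^\top A$ with $O(d)$ rows. They also gave a nearly matching lower bound under an overlap condition, following Huang, Rudelson, and Tikhomirov~\cite{HRT}. Their proof uses one half of the sketch to confine the failures to a small set of coordinates, and the other half to repair them. Our argument has the same spirit, but it works with subspaces, iterates, and controls both sides. That a subspace of smaller dimension needs less sparsity is familiar from Cohen's tradeoff~\cite{Coh}. Li and Liu~\cite{LL} strengthened the lower bounds of~\cite{NN14}.

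\begin{table}[ht]
\centering\small
\caption{Sparse sketches at constant failure probability.}\label{tab}
\smallskip
\begin{tabular}{@{}llll@{}}
\toprule
Result & Rows & Column sparsity & Guarantee\\
\midrule
CountSketch~\cite{CW,NN13} & $O(d^2/\eps^2)$ & $1$ & OSE\\
Cohen~\cite{Coh} & $O(d\log d/\eps^2)$ & $O(\log d/\eps)$ & OSE\\
Mai--Rao~\cite{MR}, Heidary~\cite{Hei} & $O(d/\eps^2)$ & $O(\log d/\eps)$ & OSE\\
Beretta et al.~\cite{Ber} & $O(d)$ & $O(\sqrt{\log d})$ & one-sided, constant factor\\
Theorem~\ref{thm:main} & $O(d/\eps^2)$ & $O((\log d)^{1/2+\eta})$ & two-sided $1\pm\eps$, decoded\\
\bottomrule
\end{tabular}
\end{table}

Several parts of the decoder have precedents. Medians of sketches underlie CountSketch~\cite{CCF}, and Zhang and Kileel~\cite{ZK} apply them to sets of vectors. Harmonic means of Wishart matrices were studied by Lodhia~\cite{Lod}. Averaging a bounded function of random matrices is the estimator of Minsker~\cite{Min}. Separating heavy from light coordinates to speed up updates appears in~\cite{KNPW}, and the recovery of heavy rows after a change of basis appears in~\cite{MRWZ}.

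\section{Preliminaries}

\subsection{Notation}

Rows of a matrix are written as column vectors and denoted by the corresponding lowercase letter. We write $\nm\cdot_\op$, $\nm\cdot_F$ and $\nm\cdot_{S_q}$ for the operator, Frobenius and Schatten norms, and $\sym(M)=(M+M^\top)/2$. For a random matrix, vector or scalar $M$, let
\[
\nm M_q=\bigl(\E\nm M_{S_q}^q\bigr)^{1/q}.
\]
The Euclidean norm of a vector is $|v|$, and $(x)_+=\max\{x,0\}$. The letter $C$ denotes absolute constants. Throughout, $d$ exceeds a constant depending only on $\eta$. Terms $o(1)$ tend to zero as $d\to\infty$, uniformly in $n$, $\eps$ and $A$.

\subsection{SparseStack blocks}

The matrix $S\sim\operatorname{SparseStack}(s,B)$ has $s$ layers of $B$ buckets each. For every pair $\alpha=(\gamma,i)\in[s]\times[n]$, independently choose a uniform bucket $h_\gamma(i)\in[B]$ and a uniform sign $\sigma_\alpha$. Put
\[
\beta(\alpha)=(\gamma,h_\gamma(i)),\qquad \xi_\alpha=\sigma_\alpha e_{\beta(\alpha)}\in\R^{sB}.
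\]
Column $i$ of $S$ is $\sum_\gamma\xi_{(\gamma,i)}$. Writing $x_\alpha=x_i$, we have $SX=\sum_\alpha\xi_\alpha x_\alpha^\top$. Set
\[
\Phi=s^{-1/2}S,\qquad \Psi=\Phi^\top\Phi-I_n .
\]
Expanding the square and averaging over signs and buckets gives
\begin{equation}\label{eq:second}
\E\nm{X^\top\Psi Y}_F^2=\frac1{sB}\sum_{i\ne j}\bigl(|x_i|^2|y_j|^2+\langle x_i,x_j\rangle\langle y_i,y_j\rangle\bigr)\le\frac2{sB}\nm X_F^2\nm Y_F^2 .
\end{equation}

In Sections~\ref{sec:overview}--\ref{sec:main}, we fix $0<\eta\le1/8$ and $0<\eps\le1$, and set
\begin{equation}\label{eq:param}
L=\log d,\qquad s=\lceil L^{1/2+\eta}\rceil,\qquad B=\Bigl\lceil\frac d{\eps^2s}\Bigr\rceil,\qquad \Delta=L^{\eta/3}.
\end{equation}
A \emph{block} is an independent copy of $\operatorname{SparseStack}(s,B)$. We will often use
\begin{equation}\label{eq:load}
d/B\le\eps^2s,\qquad d/\eps^2\le sB\le2d/\eps^2 .
\end{equation}

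\section{Proof overview}\label{sec:overview}

\subsection{Outliers of independent blocks}

An operator norm bound requires moments of order $\log d$. These are too large at our sparsity, but they become available gradually as the subspace shrinks. Call a pair $(q,r)$ with $1\le r\le d$ \emph{admissible} if $q$ is a multiple of $8$, $L^{1/20}\le q\le2L$, and one of the following holds:
\begin{enumerate}
\item[(i)] $q\le s^{1/8}$;
\item[(ii)] $\rho:=\log(d/r)\ge L^{1/20}$ and $q\le\rho\Delta/8$.
\end{enumerate}

\begin{proposition}[Moments on thin subspaces]\label{prop:moment}
Let $X\in\R^{n\times d}$ and $Y\in\R^{n\times r}$ have operator norm at most $1$. Suppose their rows have norm at most $a$ and $b$, respectively, where $a,b\le1$ and $ab\ge\eps$. If $(q,r)$ is admissible, then
\[
\nm{X^\top\Psi Y}_q\le Cd^{1/q}\bigl(\eps+ab\,L^{-\eta/2}\bigr).
\]
\end{proposition}

\begin{definition}
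A random symmetric matrix $E$ of size at most $d$ is \emph{$\theta$-regular} if $\nm{EJ}_q\le d^{1/q}\theta$ for every admissible $(q,r)$ and every fixed matrix $J$ with $r$ orthonormal columns.
\end{definition}

Suppose that $X$ and $Y$ have the same number $d'\le d$ of columns and satisfy the norm hypotheses above. Applying Proposition~\ref{prop:moment} to $(X,YJ)$ and to $(Y,XJ)$ shows that
\begin{equation}\label{eq:regular}
\sym(X^\top\Psi Y)\ \text{ is }\ C\bigl(\eps+abL^{-\eta/2}\bigr)\text{-regular}.
\end{equation}

\begin{proposition}[No common outliers]\label{prop:outliers}
There are constants $t$ and $K$, depending only on $\eta$, with the following property. Let $E_1,\dots,E_t$ be independent and $\theta$-regular, and let $\Pi_j$ be the spectral projection of $E_j$ onto the eigenvalues of absolute value greater than $K\theta$. Then, with probability $1-o(1)$,
\[
\frac1t\sum_{j=1}^t\Pi_j\preceq\frac1{400}I .
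\]
\end{proposition}

\subsection{Decoding}

The decoder has three stages. The first applies \eqref{eq:regular} with $a=b=1$.

\begin{proposition}[Harmonic mean]\label{prop:harmonic}
Suppose that $\eps$ is at most a small constant depending on $\eta$. Take $t$ groups of $t$ blocks, and let $M_l$ be the average of $(\Phi A)^\top\Phi A$ over group $l$. With probability $1-o(1)$,
\[
M=\Bigl(\frac1t\sum_{l=1}^tM_l^+\Bigr)^+\qquad\text{satisfies}\qquad\tfrac56A^\top A\preceq M\preceq\tfrac65A^\top A,
\]
where $M^+$ denotes the pseudoinverse.
\end{proposition}

After this stage we may assume that $A$ is well conditioned. The second stage approximates its rows.

\begin{proposition}[Row recovery]\label{prop:rows}
Let $A$ have $n\le d^3/\eps^2$ rows and at most $d$ columns, with $\nm A_\op\le1$. From four blocks and their products with $A$, one can compute vectors $z_1,\dots,z_n$ such that, with probability $1-o(1)$,
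\[
\sum_i\bigl(|a_i-z_i|-70\eps\bigr)_+^2\le1 .
\]
\end{proposition}

The third stage subtracts this approximation. The remaining error is covered by \eqref{eq:regular} with $a=1$ and $b=\eps$, and the following deterministic lemma removes its outliers.

\begin{lemma}[Robust matrix mean]\label{lem:mean}
Let $H_j=G+N_j+F_j$, $j\in[t]$, where all matrices are symmetric, $\nm G_\op\le1$, and $\nm{N_j}_\op\le\tau$. Suppose that $F_j=\Pi_jF_j\Pi_j$ for orthogonal projections satisfying $t^{-1}\sum_j\Pi_j\preceq I/400$. Given only $\tau$ and the $H_j$, one can compute in $O(\log(2+1/\tau))$ iterations a matrix $\widehat G$ with $\nm{\widehat G-G}_\op\le10\tau$.
\end{lemma}

\subsection{Proof organization}

Sections~\ref{sec:moment} and~\ref{sec:outliers} prove Propositions~\ref{prop:moment} and~\ref{prop:outliers}. Section~\ref{sec:means} treats the two matrix means, and Section~\ref{sec:rows} treats row recovery. Section~\ref{sec:main} assembles the decoder, and Section~\ref{sec:lower} proves the lower bound. The inequalities that we quote are stated in Appendix~\ref{app}.

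\section{Moments on thin subspaces}\label{sec:moment}

This section proves Proposition~\ref{prop:moment}. Since $q\ge L^{1/20}$, we have $s^{1/q}\le2$ and $\Delta\le q/2$. In case (ii), every fixed power of $L$ is at most $e^{\rho/4}$. Note also that $a,b\ge\eps$.

We have $sX^\top\Psi Y=\sum_{\alpha\ne\alpha'}(\xi_\alpha x_\alpha^\top)^\top(\xi_{\alpha'}y_{\alpha'}^\top)$. Decoupling (Lemma~\ref{lem:dec}) gives
\begin{equation}\label{eq:dec}
\nm{X^\top\Psi Y}_q\le\frac4s\nm W_q,\qquad W=\sum_\alpha\sigma_\alpha x_\alpha v_{\beta(\alpha)}^\top,
\end{equation}
where the $v_\beta$ are the rows of $Q=S'Y$ for an independent block $S'$. Given $Q$, the summands of $W$ are independent and centered. For any function $f$,
\begin{equation}\label{eq:avg}
\sum_\alpha\E\bigl[f(x_\alpha,v_{\beta(\alpha)})\mid Q\bigr]=\frac1B\sum_i\sum_\beta f(x_i,v_\beta).
\end{equation}

\subsection{The inner sketch}

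For $\ell\in\{q/2,q\}$, define
\[
N_\ell=\sum_\beta|v_\beta|^\ell,\qquad u_\ell=\Bigl(\frac{a^{\ell-2}N_\ell}B\Bigr)^{1/\ell}.
\]
Let $\kappa=qb\sqrt s$ in case (i), and $\kappa=\Delta b$ in case (ii).

\begin{lemma}\label{lem:inner}
We have $\nm Q_q\le Cr^{1/q}\sqrt s$, and $\nm{u_\ell}_q\le Ca\kappa$ for $\ell\in\{q/2,q\}$.
\end{lemma}

\begin{proof}
\emph{The Schatten norm.} Let $Y_0$ be obtained from $Y$ by setting some rows to zero, and suppose that its rows have norm at most $b_0\le1$. The Gaussian matrix with the covariance of $S'Y_0$ is $B^{-1/2}\Gamma(Y_0^\top Y_0)^{1/2}$, where $\Gamma$ is a standard $sB\times r$ Gaussian matrix. Since $sB\ge\max\{r,q\}$, Lemma~\ref{lem:univ} gives
\[
\nm{S'Y_0}_q\le Cr^{1/q}\sqrt s+Cq^2\bigl(srb_0^{q-2}\bigr)^{1/q}\le Cr^{1/q}\bigl(\sqrt s+q^2\sqrt{b_0}\bigr).
\]
In case (i), take $Y_0=Y$ and $b_0=1$.

In case (ii), let $Y_0$ keep the rows of norm at most $q^{-4}$, and put $Y_1=Y-Y_0$. Then $Y_1$ has at most $rq^8$ nonzero rows. For such a row $j$, let $K_j$ count its collisions with the other such rows, over all layers. Given the buckets of $j$, this is a sum of independent indicators with mean at most
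\[
srq^8/B\le s^2q^8e^{-\rho}\le e^{-\rho/2}.
\]
Hence $\E e^{\rho K_j/2}\le e$, and $\nm{K_j}_{q/2}\le Cq/\rho\le Cs$. Cauchy--Schwarz in each bucket gives
\[
(S'Y_1)^\top S'Y_1\preceq\sum_j(s+K_j)y_jy_j^\top ,
\]
where $j$ runs over the nonzero rows of $Y_1$. Because $\sum_jy_jy_j^\top\preceq I$, Jensen's inequality in an eigenbasis of the right side bounds the trace of its $(q/2)$th power by $\sum_j|y_j|^2(s+K_j)^{q/2}$. Thus $\nm{S'Y_1}_q\le Cr^{1/q}\sqrt s$.

\emph{The rows.} Apply Lemma~\ref{lem:pin} with parameter $c$ to each of the $sB$ rows of $Q$. Using $\nm Y_F^2\le r$, we obtain
\[
\E N_\ell\le C^\ell sr\Bigl[c^\ell b^{\ell-2}+c^{\ell/2}e^{\ell^2/c}(r/B)^{(\ell-2)/2}\Bigr],\qquad \frac rB\le b^2s\,\frac rd .
\]
In case (i), take $c=\ell$. In case (ii), take $c=\Delta$ and note that
\[
e^{\ell^2/\Delta}(se^{-\rho})^{(\ell-2)/2}\le e^{\ell\rho/8-(\ell-2)\rho/4}\le1 .
\]
In both cases, $\E N_\ell\le C^\ell sr\kappa^{\ell-2}$. Since $sr/B\le\eps^2s^2\le(a\kappa)^2s^2$, this gives
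\begin{equation}\label{eq:u}
\E u_\ell^\ell\le s^2(Ca\kappa)^\ell ,
\end{equation}
which proves the claim for $\ell=q$.

Now put $p=q/2$. Given the hash functions, different rows of $Q$ use disjoint signs, and the conditional mean of $|v_\beta|^p$ increases with the set of coordinates in bucket $\beta$. Bucket indicators are negatively associated, so $\E N_p^2\le(\E N_p)^2+\E N_q$. Therefore
\[
\E u_p^q\le(\E u_p^p)^2+\frac{\E u_q^q}{a^2B}.
\]
As $a^2B\ge d/s\ge1$, the claim for $\ell=p$ follows from \eqref{eq:u}.
\end{proof}

\subsection{Low moments}

Assume (i) and condition on $Q$. The Gaussian matrix with the covariance of $W$ is
\[
B^{-1/2}(X^\top X)^{1/2}\,\Gamma\,(Q^\top Q)^{1/2},
\]
with $\Gamma$ of size $d\times r$. Since $\sum_i|x_i|^q\le da^{q-2}$, identity \eqref{eq:avg} bounds the sum of the $q$th moments of the summands by $du_q^q$. Apply Lemma~\ref{lem:univ} and then average over $Q$:
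\[
\nm W_q\le C\sqrt{d/B}\,\nm Q_q+Cq^2d^{1/q}\nm{u_q}_q\le Cd^{1/q}\bigl(\eps s+q^3ab\sqrt s\bigr).
\]
Finally, $q^3/\sqrt s\le s^{-1/8}\le L^{-\eta/2}$. With \eqref{eq:dec}, this proves case (i).

\subsection{High moments}

Assume (ii), put $p=q/2$, and condition on $Q$ until Step~3. Let $w=\nm W_q$ be the conditional norm. Separate the diagonal terms of $W^\top W$ and decouple the others:
\begin{equation}\label{eq:split}
w^2=\nm{W^\top W}_p\le\nm D_p+4\nm{\widetilde W^\top W}_p,\qquad D=\sum_\alpha|x_\alpha|^2v_{\beta(\alpha)}v_{\beta(\alpha)}^\top .
\end{equation}
Here $\widetilde W$ is a conditionally independent copy of $W$.

\paragraph{Step 1: the diagonal terms.}
By \eqref{eq:avg}, $\E D\preceq(d/B)Q^\top Q$. The positive case of Lemma~\ref{lem:ros} gives
\begin{equation}\label{eq:diag}
\nm D_p\le\frac{2d}B\nm Q_{S_q}^2+Cp\,d^{1/p}u_q^2 .
\end{equation}

\paragraph{Step 2: the off-diagonal terms.}
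Given $\widetilde W$, the matrix $\widetilde W^\top W=\sum_\alpha\sigma_\alpha(\widetilde W^\top x_\alpha)v_{\beta(\alpha)}^\top$ is a sum of independent centered matrices. Its two variance matrices are at most
\[
B^{-1}\nm Q_F^2\,\widetilde W^\top\widetilde W\qquad\text{and}\qquad B^{-1}\nm{\widetilde W}_F^2\,Q^\top Q .
\]
Both $Q$ and $\widetilde W$ have $r$ columns. By H\"older's inequality, the square root of either variance matrix has $S_p$ norm at most $\sqrt{r/B}\,\nm Q_{S_q}\nm{\widetilde W}_{S_q}$. Apply the centered case of Lemma~\ref{lem:ros}, average over $\widetilde W$, and use $pr\le d$:
\[
\nm{\widetilde W^\top W}_p\le C\sqrt{d/B}\,\nm Q_{S_q}w+Cp\Bigl(\frac{N_p}B\sum_i\E|\widetilde W^\top x_i|^p\Bigr)^{1/p}.
\]
The vector $\widetilde W^\top x_i$ is itself an independent sum, and
\[
\sum_j|\langle x_j,x_i\rangle|^p\le a^{p-2}|x_i|^p,\qquad\sum_j\langle x_j,x_i\rangle^2\le|x_i|^2 .
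\]
Lemma~\ref{lem:pin} with $c=\Delta$ therefore gives
\[
\nm{\widetilde W^\top x_i}_p\le C|x_i|V,\qquad V=\Delta u_p+\sqrt\Delta\,e^{p/\Delta}\nm Q_F/\sqrt B .
\]
Using $\sum_i|x_i|^p\le da^{p-2}$, we conclude that
\begin{equation}\label{eq:off}
\nm{\widetilde W^\top W}_p\le C\sqrt{d/B}\,\nm Q_{S_q}w+Cp\,d^{1/p}u_pV .
\end{equation}

\paragraph{Step 3: average over the inner sketch.}
Insert \eqref{eq:diag} and \eqref{eq:off} into \eqref{eq:split}, and absorb the term that is linear in $w$:
\[
w^2\le C\eps^2s\nm Q_{S_q}^2+Cp\,d^{2/q}\bigl(u_q^2+u_pV\bigr).
\]
Lemma~\ref{lem:inner} and $\nm Q_F\le r^{1/2-1/q}\nm Q_{S_q}$ give $\nm{\,\nm Q_F}_q\le C\sqrt{rs}$. Moreover,
\[
e^{p/\Delta}\sqrt{rs/B}\le e^{\rho/16}\,\eps s\,e^{-\rho/2}\le\eps\le a\kappa ,
\]
so $\nm V_q\le C\Delta a\kappa$. Taking $L_p$ norms over $Q$ now yields
\[
\nm W_q^2\le Cd^{2/q}\bigl(\eps^2s^2+L\Delta^3a^2b^2\bigr).
\]
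By \eqref{eq:param}, $L\Delta^3/s^2\le L^{-\eta}$. With \eqref{eq:dec}, this proves case (ii). \qed

\section{Independent blocks have no common outliers}\label{sec:outliers}

\begin{proof}[Proof of Proposition~\ref{prop:outliers}]
Let $q_1$ be the largest multiple of $8$ not exceeding $s^{1/8}$. Let $q_{l+1}$ be the largest multiple of $8$ not exceeding $\min\{\Delta q_l/8,\,2L\}$. Each step multiplies $q_l$ by at least $L^{\eta/4}$ until the cap is reached. Hence $q_k>L$ for $k=\lceil4/\eta\rceil+1$. The pair $(q_1,r)$ is admissible for every $r\le d$, and $(q_{l+1},r)$ is admissible whenever $r\le de^{-q_l}$.

If $E$ is $\theta$-regular and $(q,r)$ is admissible, the expected number of singular values of $EJ$ above $e^2\theta$ is at most $de^{-2q}$. By Markov's inequality, this number is at most $de^{-q}$ with probability at least $1-e^{-q}$.

Fix distinct indices $j_1,\dots,j_k$, and let $V_0$ be the whole space. Given $V_{l-1}$, restrict $E_{j_l}$ to it. Let $V_{l-1}'\subseteq V_{l-1}$ be spanned by the right singular vectors of this restriction with singular value above $e^2\theta$, and put
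\[
V_l=\Pi_{j_l}V_{l-1}' .
\]
The subspace $V_{l-1}$ is independent of $E_{j_l}$. With probability at least $1-ke^{-q_1}$, we therefore have $\dim V_l\le de^{-q_l}$ for all $l$. In particular, $V_k=\{0\}$.

Write a vector $v\in V_{l-1}$ with $|v|\le1$ as $v'+v''$, where $v'\in V_{l-1}'$ and $v''\perp V_{l-1}'$. Then
\[
|\Pi_{j_l}v''|\le\frac{|E_{j_l}v''|}{K\theta}\le\frac{e^2}K .
\]
Thus $\Pi_{j_l}v$ lies within $e^2/K$ of the unit ball of $V_l$. By induction,
\[
\nm{\Pi_{j_k}\cdots\Pi_{j_1}}_\op\le ke^2/K .
\]
With probability $1-o(1)$, this holds for all of the at most $t^k$ choices of distinct indices.

Let $\bar\Pi=t^{-1}\sum_j\Pi_j$ and expand $\bar\Pi^k$. At most a fraction $k^2/t$ of the products repeat an index, so
\[
\nm{\bar\Pi}_\op^k=\nm{\bar\Pi^k}_\op\le\frac{k^2}t+\frac{ke^2}K .
\]
Choose $t$ and $K$ so that the right side is at most $400^{-k}$.
\end{proof}

\section{Two matrix means}\label{sec:means}

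\subsection{The harmonic mean}

An arithmetic mean removes the small outliers, and a harmonic mean removes the large ones.

\begin{proof}[Proof of Proposition~\ref{prop:harmonic}]
Write $A=UT$, where $U$ has orthonormal columns and $T$ has full row rank. By \eqref{eq:regular}, each $E_j=U^\top\Psi_jU$ is $\theta$-regular with $\theta=C(\eps+L^{-\eta/2})$. We may assume that $K\theta\le1/10$.

The matrix $I+E_j$ is positive semidefinite and commutes with $\Pi_j$, so $I+E_j\succeq0.9(I-\Pi_j)$. Let $\bar E_l$ be the average of the $E_j$ in group $l$. Proposition~\ref{prop:outliers}, applied within each group, gives $I+\bar E_l\succeq0.89I$ for all $l$ with probability $1-o(1)$.

The matrices $\bar E_l$ are independent, and they are $\theta$-regular by the triangle inequality. Their outlier projections $\Pi_l'$ satisfy $(I+\bar E_l)^{-1}\succeq(I-\Pi_l')/1.1$. Applying Proposition~\ref{prop:outliers} once more gives
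\[
0.9\,I\preceq\frac1t\sum_l(I+\bar E_l)^{-1}\preceq\frac1{0.89}\,I .
\]
Since $M_l=T^\top(I+\bar E_l)T$, we have $M=T^\top\bigl(t^{-1}\sum_l(I+\bar E_l)^{-1}\bigr)^{-1}T$. The claim follows because $A^\top A=T^\top T$.
\end{proof}

\subsection{The robust mean}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
Start with $\widehat G=0$ and $r=1$. While $r\ge10\tau$, set $\lambda=10r$, perform the update
\[
\widehat G\leftarrow\widehat G+\frac1t\sum_j\psi(H_j-\widehat G),\qquad\psi(x)=\frac x{1+x^2/\lambda^2},
\]
and halve $r$. We show that the bound $\nm{G-\widehat G}_\op\le r$ is maintained.

Put $D_j=G-\widehat G+N_j$, so that $H_j-\widehat G=F_j+D_j$ and $\nm{D_j}_\op\le1.1r$. For symmetric $M$, let $\mathcal R(M)=(I+\mathrm iM/\lambda)^{-1}$. This matrix has norm at most $1$, and $\psi(M)=\operatorname{Re}\bigl[\mathrm i\lambda(\mathcal R(M)-I)\bigr]$. The resolvent identity gives
\[
\psi(F_j+D_j)=\psi(F_j)+\operatorname{Re}\bigl[\mathcal R(F_j+D_j)\,D_j\,\mathcal R(F_j)\bigr]
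\]
and $\nm{\mathcal R(F_j+D_j)-\mathcal R(F_j)}_\op\le0.11$.

Fix a real unit vector $v$. Since $F_j$ vanishes on the kernel of $\Pi_j$,
\[
|v^\top\psi(F_j)v|\le\tfrac\lambda2|\Pi_jv|^2,\qquad|\mathcal R(F_j)v-v|\le|\Pi_jv| ,
\]
and the second bound also holds for the adjoint. Therefore
\[
\bigl|v^\top\bigl(\psi(F_j+D_j)-D_j\bigr)v\bigr|\le5r|\Pi_jv|^2+1.1r\bigl(0.11+2|\Pi_jv|\bigr).
\]
The averages of $|\Pi_jv|^2$ and $|\Pi_jv|$ are at most $1/400$ and $1/20$, so the right side has average at most $r/4$. The matrices $N_j$ contribute at most $r/10$. The new error is thus at most $r/2$.
\end{proof}

\section{Recovering the rows}\label{sec:rows}

Throughout this section, $A$ satisfies the hypotheses of Proposition~\ref{prop:rows}. Given a block $S$, a matrix $R$ and an index $i$, each layer provides a \emph{reading}
\[
\sigma_{(\gamma,i)}(SR)_{\beta(\gamma,i)}=r_i+\nu_\gamma,\qquad\nu_\gamma=\sum_{j\ne i:\ h_\gamma(j)=h_\gamma(i)}\sigma_{(\gamma,i)}\sigma_{(\gamma,j)}r_j .
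\]
The noise vectors $\nu_\gamma$ are independent and centered, with $\E\nu_\gamma\nu_\gamma^\top\preceq R^\top R/B$.

The usual median over $\log n$ layers is not available. Instead, we find a subspace of small dimension that passes close to $a_i$, and then estimate the projection of $a_i$ onto it.

\subsection{Projecting onto a small subspace}

\begin{lemma}\label{lem:project}
Fix subspaces $D_1,\dots,D_n$ of dimension at most $d^{3/4}$. From one block one can compute vectors $z_i$ with the following property. There is a random set $I\subseteq[n]$ with
\[
\E|I|\le d^{-7}\eps^{-2},\qquad\E\sum_{i\in I}|a_i-z_i|^2\le d^{-6},
\]
such that every $i\notin I$ satisfies
\[
|a_i-z_i|\le\min\bigl\{|a_i|,\ \dist(a_i,D_i)+2\eps\bigr\}.
\]
\end{lemma}

\begin{proof}
Let $w_i$ be the projection of $a_i$ onto $D_i$, and project the $s$ readings of $a_i$ onto $D_i$. Among the projected readings, choose $\widehat w_i$ to be the center of a smallest ball that contains more than half of them. If more than half lie within $\lambda$ of $w_i$, then the error $e_i=|\widehat w_i-w_i|$ is at most $3\lambda$.

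Each projected noise vector has second moment at most $d^{3/4}/B\le\eps^2sd^{-1/4}$. Taking $\lambda=u\eps/12$ with $u\ge1$ gives
\[
\Pp\{e_i>u\eps/4\}\le2^s\bigl(144sd^{-1/4}u^{-2}\bigr)^{s/2}\le d^{-10}u^{-4}.
\]
Set $z_i=\widehat w_i$ if $|\widehat w_i|\ge\eps$, and $z_i=0$ otherwise. Let $I=\{i:e_i>\eps/4\}$. We always have $|a_i-z_i|\le|a_i|+e_i$. The two bounds on $I$ follow from the tail estimate, $n\le d^3/\eps^2$, and $\sum_i|a_i|^2\le d$.

Let $i\notin I$. If $z_i=0$, then $|w_i|\le5\eps/4$, and the claim follows. Otherwise $|w_i|\ge3\eps/4\ge e_i$, and the claim follows from
\[
|a_i-z_i|^2=\dist(a_i,D_i)^2+e_i^2,\qquad|a_i|^2=\dist(a_i,D_i)^2+|w_i|^2 .\qedhere
\]
\end{proof}

\subsection{Two rounds of recovery}

\begin{proof}[Proof of Proposition~\ref{prop:rows}]
\emph{First round.} Let $D_i$ be the span of the readings of $a_i$ in the first block. We have $\E|\nu_\gamma|^2\le\eps^2s$. With probability at least $1-e^{-s/8}$, at least $s/2$ layers therefore satisfy $|\nu_\gamma|^2\le4\eps^2s$.

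For $\gamma\ne\gamma'$, we also have $\E\langle\nu_\gamma,\nu_{\gamma'}\rangle^2\le d/B^2\le\eps^4s^2/d$. With probability at least $1-s^4/d$, all these inner products are at most $\eps^2$ in absolute value. On both events, the average noise over the layers selected above has squared norm at most $9\eps^2$. Hence
\[
\Pp\{\dist(a_i,D_i)>3\eps\}\le e^{-s/10}.
\]

Apply Lemma~\ref{lem:project} with the second block. Let $Z$ be the matrix of outputs, and put $R=A-Z$. Call row $i$ \emph{bad} if $|r_i|>5\eps$. A bad row outside $I$ has $|a_i|>5\eps$ and $\dist(a_i,D_i)>3\eps$. At most $d/(25\eps^2)$ rows satisfy the first condition. By Markov's inequality, with probability $1-o(1)$,
\begin{equation}\label{eq:round}
\#\{\text{bad rows}\}\le\frac d{\eps^2}e^{-s/20},\qquad\nm R_F^2\le2d .
\end{equation}
Fix the first two blocks so that \eqref{eq:round} holds.

\emph{Second round.} Let $F$ be spanned by the right singular vectors of $Z$ with singular value above $d^{1/4}$, and let $P$ project onto $F^\perp$. Since $\nm Z_F\le3\sqrt d$, we have $\dim F\le9\sqrt d$. Also, $\nm{RP}_\op\le2d^{1/4}$.

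For the third block, the decoder can compute $SR=SA-SZ$. Adding $z_i$ to the readings of $r_i$ gives vectors $a_i+\nu_\gamma$, where the noise now comes from $R$. Let $D_i'$ be the span of these vectors and $F$. It has dimension at most $d^{3/4}$.

Call a layer \emph{clean} for $i$ if no other bad row shares the bucket of $i$. By \eqref{eq:round}, a layer fails to be clean with probability at most $se^{-s/20}$. Since $s^2\ge L^{1+2\eta}$, fewer than $s/2$ layers are clean with probability at most
\[
2^s\bigl(se^{-s/20}\bigr)^{s/2}\le d^{-10}.
\]
Let $\mathcal C$ be the set of pairs $(\gamma,j)$ such that $j\ne i$ is not bad and $h_\gamma(j)=h_\gamma(i)$. Consider
\[
\Sigma=\sum_{(\gamma,j)\in\mathcal C}(Pr_j)(Pr_j)^\top .
\]
Given the buckets of $i$, this is a sum of independent positive semidefinite matrices of norm at most $25\eps^2$. Moreover,
\[
\E\tr\Sigma\le2\eps^2s^2,\qquad\nm{\E\Sigma}_\op\le4\eps^2s^2/\sqrt d .
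\]
Lemma~\ref{lem:std}(a), applied to $\tr\Sigma$ and to $\Sigma$, shows that
\[
\tr\Sigma\le25\eps^2s^2\qquad\text{and}\qquad\nm\Sigma_\op\le750\eps^2
\]
except with probability $2d^{-10}$.

Given the hash functions, the sum of $P\nu_\gamma$ over the clean layers is a Rademacher sum indexed by a subset of $\mathcal C$. By Lemma~\ref{lem:std}(b) with $u=s$, its norm is at most $33\eps s$, except with probability $d^{-10}$. Averaging the readings over the clean layers shows that
\[
\Pp\{\dist(a_i,D_i')>66\eps\}\le4d^{-10}.
\]
Apply Lemma~\ref{lem:project} to the subspaces $D_i'$ with the fourth block, and denote the outputs by $z_i'$. Then
\[
\E\sum_i\bigl(|a_i-z_i'|-70\eps\bigr)_+^2\le d^{-6}+4d^{-10}\sum_i|a_i|^2=o(1).
\]
Markov's inequality completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eta\le1/8$. It suffices to achieve error $O_\eta(\eps)$ for all $\eps$ below a constant depending on $\eta$, and then rescale $\eps$. If $d$ is bounded in terms of $\eta$, then \eqref{eq:second} shows that one CountSketch with $O(d^2/\eps^2)=O_\eta(d/\eps^2)$ rows suffices. So assume that $d$ is large.

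\paragraph{The sketch.}
First apply $S_0\sim\operatorname{SparseStack}(1,\lfloor d^3/\eps^2\rfloor)$, and then apply a stack of $t^2+4+t$ blocks. The product has $O_\eta(d/\eps^2)$ rows and $O_\eta(s)$ nonzeros per column. By \eqref{eq:second}, $S_0$ is an $\eps$-embedding for the range of $A$ with probability $1-O(1/d)$. Replacing $A$ by $S_0A$, we may assume that $n\le d^3/\eps^2$. The decoder does not need $S_0$.

\paragraph{Preconditioning.}
Compute $M$ from the first $t^2$ blocks, and assume the conclusion of Proposition~\ref{prop:harmonic}. Choose a matrix $T$ whose columns form a basis of the range of $M$ and satisfy $T^\top MT=I/2$. The sketch of $AT$ is obtained by multiplying on the right. Since $A=ATT^+$, a spectral approximation for $AT$ gives one for $A$. Replacing $A$ by $AT$, we may assume that $G=A^\top A$ satisfies
\[
\tfrac13I\preceq G\preceq I .
\]

\paragraph{Approximating the rows.}
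Apply Proposition~\ref{prop:rows} with the next four blocks. By convex programming, find a matrix $\widehat A$ with
\[
\nm{\widehat A}_\op\le2,\qquad\sum_i\bigl(|\widehat a_i-z_i|-70\eps\bigr)_+^2\le2 .
\]
With probability $1-o(1)$, the matrix $A$ satisfies both constraints with right side $1$, so a solution can be found in polynomial time.

Put $R=A-\widehat A$. Obtain $R_0$ by scaling every row of $R$ that is longer than $140\eps$ down to that length, and put $R_1=R-R_0$. The triangle inequality gives
\[
\nm{R_0}_\op\le\nm R_\op\le3,\qquad\nm{R_1}_F\le1+\sqrt2\le3 .
\]

\paragraph{Estimating the Gram matrix.}
For each of the last $t$ blocks, compute
\[
H_j=(\Phi_jA)^\top\Phi_jA-(\Phi_j\widehat A)^\top\Phi_j\widehat A+\widehat A^\top\widehat A .
\]
These blocks are independent of $\widehat A$, and
\[
H_j-G=\underbrace{\sym\bigl((A+\widehat A)^\top\Psi_jR_0\bigr)}_{E_j}+\underbrace{\sym\bigl((A+\widehat A)^\top\Psi_jR_1\bigr)}_{E_j'} .
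\]
Apply \eqref{eq:regular} to $X=(A+\widehat A)/3$ and $Y=R_0/140$, with $a=1$ and $b=\eps$. It shows that the matrices $E_j$ are $C\eps$-regular. By \eqref{eq:second} and \eqref{eq:load}, $\E\nm{E_j'}_F^2\le162\eps^2$. Hence $\max_j\nm{E_j'}_\op\le400\sqrt t\,\eps$ with probability at least $0.998$.

Let $\Pi_j$ be the outlier projections of the $E_j$. By Proposition~\ref{prop:outliers}, with probability $1-o(1)$ the hypotheses of Lemma~\ref{lem:mean} now hold for
\[
F_j=\Pi_jE_j,\qquad N_j=(I-\Pi_j)E_j+E_j',\qquad\tau=(CK+400\sqrt t)\,\eps .
\]
The output satisfies $\nm{\widehat G-G}_\op\le10\tau$. Since $G\succeq I/3$, it is a $30\tau$-spectral approximation. The total failure probability is at most $0.002+o(1)$.
\end{proof}

\section{The lower bound}\label{sec:lower}

The idea is that a row of leverage close to one cannot be read accurately if every one of its buckets is unusually crowded. For a given row this has probability $e^{-O(s^2)}$, and there are $d$ such rows.

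\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Split $[n]$ into $[d]$, a set $J$ of size $m$, and the remaining set $N$, so that $|N|\ge n/2$. Let $D$ be diagonal, with entries $d^{-1/2}$, $m^{-1/2}$ and $n^{-1/2}$ on these three sets. We use the random input
\[
A=\begin{pmatrix}I_d\\0\end{pmatrix}+D\Gamma ,
\]
where $\Gamma$ is a standard $n\times d$ Gaussian matrix. Since $\nm D_F\le\sqrt3$ and $\nm D_\op=d^{-1/2}$, Lemma~\ref{lem:std}(c) gives $\nm A_\op\le4$ with probability $1-o(1)$. On this event, a correct output is within $16\eps$ of $A^\top A$ in operator norm.

\paragraph{Step 1: a row with crowded buckets.}
Put $K'=\lceil10^5K\rceil$ and $h=K's$. With probability $1-o(1)$, the first $\lfloor d^{1/3}\rfloor$ coordinates use pairwise distinct buckets. Condition on these buckets. Any one of them receives at least $h$ coordinates of $J$ with probability at least
\[
\Bigl(\frac m{hB}\Bigr)^h\Bigl(1-\frac1B\Bigr)^m\ge(K')^{-K's}e^{-2s}.
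\]
For a given coordinate, this happens in all $s$ layers with probability at least $d^{-1/4}$, provided $c$ is small in terms of $K$. By negative association, it happens for some $i\le d^{1/3}$ with probability $1-o(1)$.

The probability that some $j\in J$ shares two buckets with some $i\le d^{1/3}$ is at most $d^{1/3}ms^2/B^2=o(1)$. Thus, with probability $1-o(1)$, the hash functions determine an index $i$ and disjoint sets $J_1,\dots,J_s\subseteq J$ of size $h$, such that the coordinates in $J_\gamma$ collide with $i$ in layer $\gamma$ and in no other layer.

\paragraph{Step 2: a short kernel vector.}
Define
\[
z^0=e_i-\frac1h\sum_\gamma\sum_{j\in J_\gamma}\sigma_{(\gamma,i)}\sigma_{(\gamma,j)}e_j .
\]
The vector $Sz^0$ vanishes in the buckets of $i$. The remaining entries of the columns involved have independent signs, so $\E_\sigma|Sz^0|^2\le s^2/h$. With probability at least $0.9$, we have $|Sz^0|^2\le10s^2/h$.

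By Lemma~\ref{lem:std}(a), the submatrix $S_N$ satisfies $S_NS_N^\top\succeq(n/4B)I$ with probability $1-o(1)$. We can then add to $z^0$ a vector supported on $N$, of squared norm at most $40Bs^2/(hn)$, to obtain $z\in\ker S$. It satisfies
\[
|D^{-1}z|^2\le d+\frac{ms}h+\frac{40Bs^2}h=d+\frac{41m}{K'}\le\frac d{1600\,\eps^2}.
\]

\paragraph{Step 3: two inputs with the same sketch.}
Condition on such an $S$. Put $w=z/|D^{-1}z|$ and $u=D^{-1}w$. Then $|u|=1$, $w_i\ge40\eps/\sqrt d$, and $w$ vanishes on the rest of $[d]$.

Write $\Gamma=\Gamma_\perp+ug^\top$, where $g=\Gamma^\top u$ is standard Gaussian and independent of $\Gamma_\perp$. Then $A=\bar A+wg^\top$, with $\bar A$ independent of $g$. The matrix $A'=\bar A-wg^\top$ has the same distribution as $A$, and $SA'=SA$. Moreover,
\[
A^\top A-A'^\top A'=2(vg^\top+gv^\top),\qquad v=\bar A^\top w .
\]
The vector $v$ equals $w_ie_i$ plus a centered Gaussian vector, so $|v|\ge w_i$ with probability at least $1/2$. Also, $|g|\ge\sqrt d/2$ with probability $1-o(1)$. On these events, the two Gram matrices differ in operator norm by at least
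\[
2|v||g|\ge40\eps>32\eps ,
\]
so the decoder fails on at least one of $A$ and $A'$. Its failure probability on the random input is therefore at least $\frac12\cdot0.9\cdot\frac12-o(1)>\frac15$. The same holds for some fixed input.
\end{proof}

\appendix
\section{Standard probability tools}\label{app}

\subsection{Decoupling}

\begin{lemma}\label{lem:dec}
Let $(P_\alpha,R_\alpha)$ be independent pairs of centered random matrices, and let $(P_\alpha')$ be an independent copy of $(P_\alpha)$. For $q\ge1$,
\[
\Bigl\|\sum_{\alpha\ne\alpha'}P_\alpha^\top R_{\alpha'}\Bigr\|_q\le4\Bigl\|\Bigl(\sum_\alpha P_\alpha'\Bigr)^\top\Bigl(\sum_\alpha R_\alpha\Bigr)\Bigr\|_q .
\]
\end{lemma}

\begin{proof}
The sum on the left is four times the average of $(\sum_{\alpha\in I}P_\alpha)^\top(\sum_{\alpha\notin I}R_\alpha)$ over all index sets $I$. For fixed $I$, the two factors are independent. By Jensen's inequality, adding the missing independent centered terms to either factor does not decrease the norm.
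\end{proof}

\subsection{Rosenthal inequalities}

\begin{lemma}[{\cite[Theorem 5.3]{Pin}}]\label{lem:pin}
Let $v_\alpha$ be independent centered random vectors in a Euclidean space. For $\ell\ge2$ and $1\le c\le\ell$,
\[
\Bigl\|\sum_\alpha v_\alpha\Bigr\|_\ell\le Cc\Bigl(\sum_\alpha\E|v_\alpha|^\ell\Bigr)^{1/\ell}+C\sqrt c\,e^{\ell/c}\Bigl(\sum_\alpha\E|v_\alpha|^2\Bigr)^{1/2}.
\]
\end{lemma}

\begin{lemma}[{\cite[Corollary 7.4]{MJCFT}}]\label{lem:ros}
Let $Z_\alpha$ be independent random matrices, let $p$ be a positive multiple of $4$, and put $\mathcal M=(\sum_\alpha\nm{Z_\alpha}_p^p)^{1/p}$. If the $Z_\alpha$ are positive semidefinite, then
\[
\Bigl\|\sum_\alpha Z_\alpha\Bigr\|_p\le2\Bigl\|\sum_\alpha\E Z_\alpha\Bigr\|_{S_p}+Cp\,\mathcal M .
\]
If they are centered, then
\[
\Bigl\|\sum_\alpha Z_\alpha\Bigr\|_p\le C\sqrt p\,\Bigl\|\Bigl(\sum_\alpha\E Z_\alpha Z_\alpha^\top\Bigr)^{1/2}\Bigr\|_{S_p}+C\sqrt p\,\Bigl\|\Bigl(\sum_\alpha\E Z_\alpha^\top Z_\alpha\Bigr)^{1/2}\Bigr\|_{S_p}+Cp\,\mathcal M .
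\]
\end{lemma}

\subsection{Moment universality}

\begin{lemma}[{\cite[Theorem 2.9]{BvH}}]\label{lem:univ}
Let $Z_\alpha$ be independent centered random matrices, and let $G$ be the centered Gaussian matrix whose entries have the same covariance as those of $\sum_\alpha Z_\alpha$. For every even $q\ge2$,
\[
\Bigl\|\sum_\alpha Z_\alpha\Bigr\|_q\le C\nm G_q+Cq^2\Bigl(\sum_\alpha\nm{Z_\alpha}_q^q\Bigr)^{1/q}.
\]
\end{lemma}

Lemmas~\ref{lem:ros} and~\ref{lem:univ} are stated in the references for self-adjoint matrices. The rectangular forms follow by self-adjoint dilation.

\subsection{Tail bounds}

\begin{lemma}[{\cite{Tro,BLM}}]\label{lem:std}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\Sigma$ be a sum of independent positive semidefinite $k\times k$ matrices of norm at most $R$. If $\E\Sigma\preceq\mu I$ and $x\ge e\mu$, then $\Pp\{\nm\Sigma_\op\ge x\}\le k(e\mu/x)^{x/R}$. If $\E\Sigma\succeq\mu I$, then $\Pp\{\lambda_{\min}(\Sigma)\le\mu/2\}\le ke^{-\mu/(8R)}$.
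\item[(b)] For fixed vectors $v_\alpha$ and independent uniform signs, put $\Sigma=\sum_\alpha v_\alpha v_\alpha^\top$. Then $|\sum_\alpha\sigma_\alpha v_\alpha|\le(\tr\Sigma)^{1/2}+u\nm\Sigma_\op^{1/2}$ with probability at least $1-e^{-u^2/8}$.
\item[(c)] If $\Gamma$ is a standard Gaussian matrix with $r$ columns and $D$ is fixed, then $\nm{D\Gamma}_\op\le\nm D_F+(\sqrt r+u)\nm D_\op$ with probability at least $1-e^{-u^2/2}$.
\end{enumerate}
\end{lemma}

Finally, when balls are thrown independently into buckets, the indicators of the events ``ball $j$ lands in bucket $\beta$'' are negatively associated~\cite{DR}. In particular, for nonnegative functions of disjoint sets of these indicators that are all increasing or all decreasing, the mean of the product is at most the product of the means.

\end{document}
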